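\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{problem}{Open Problem}

\DeclareMathOperator{\opt}{opt}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}

\title{Token jumping in graphs without long induced paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Token jumping is the problem of deciding whether one independent set of a graph can be turned into another by exchanging one vertex at a time, keeping the set independent throughout. The problem is PSPACE-complete in general and polynomial-time solvable for $P_4$-free graphs, while its complexity for $P_t$-free graphs has been open for every $t\ge 5$. We give a polynomial-time algorithm for $P_5$-free graphs. We also show that the problem is PSPACE-complete for $P_7$-free graphs, so that $t=6$ is the only case left.
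\end{abstract}

\section{Introduction}

\textsc{Token jumping} (abbreviated TJ) is the reconfiguration version of the independent set problem. Tokens are placed on the vertices of an independent set $I$, and a \emph{jump} moves one token to any unoccupied vertex, provided that the occupied set stays independent. The question is whether a sequence of jumps leads from $I$ to a given independent set $J$ of the same size. The problem is PSPACE-complete \cite{HD05,Ito11}, even for perfect graphs \cite{KMM12} and for graphs of bounded bandwidth \cite{Wro18}, and it is NP-complete for bipartite graphs \cite{LM19}. Polynomial-time algorithms are available for even-hole-free graphs \cite{KMM12}, claw-free graphs \cite{BKW14} and graphs of bounded modular-width \cite{BHLOO20}.

Bartier, Bousquet and M\"uhlenthaler \cite{BBM24} studied classes defined by one connected forbidden induced subgraph $H$. They proved that TJ is PSPACE-complete for $H$-free graphs unless $H$ is a path or a subdivided claw. When $H$ is a path, the first case not covered by known results is $H=P_5$. Two subclasses of $P_5$-free graphs are well understood, for quite different reasons.
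\begin{itemize}
\item In $P_4$-free graphs the problem is solved by recursion along the modular decomposition \cite{BB14,Bon16}. These graphs may have exponentially many maximal independent sets, but they decompose completely.
\item In $2K_2$-free graphs there are only polynomially many maximal independent sets \cite{BY89,Far89}, and it is enough to check which pairs of them have a large intersection. These graphs need not decompose at all.
\end{itemize}

Our main result is that TJ is polynomial-time solvable in the whole class of $P_5$-free graphs. This contrasts with the related problem of \textsc{token sliding}, in which tokens may move only along edges. That problem is PSPACE-complete already for split graphs \cite{BKLMOS21}, which are $P_5$-free.

On the negative side, we show that TJ is PSPACE-complete for $P_7$-free graphs. To our knowledge, no hardness result was previously known for TJ in $P_t$-free graphs for any fixed $t$. By comparison, a maximum weight independent set in such graphs can be found in quasi-polynomial time \cite{GL20}. We do not resolve the case of $P_6$-free graphs.

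Our algorithm follows the plan that Lozin, Malyshev, Mosca and Zamaraev \cite{LMMZ17} devised for weighted independent domination in $(P_5,\overline{P_5})$-free graphs. They alternate modular decomposition with branching on \emph{permissible} vertices, whose removal is harmless, until the remaining graphs have few candidate solutions. They find such vertices in separators with two non-trivial components, using the fact that a vertex of a $P_5$-free graph distinguishes at most one of these components. We use the same fact to identify separators that are permissible for reconfiguration. Without the assumption of $\overline{P_5}$-freeness, however, the graphs at which our decomposition stops need not have a simple structure. The main new step is to prove that in these graphs it suffices to visit polynomially many independent sets, each of which is optimal in the antineighbourhood of a connected set.

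Two other ideas are borrowed. Computing a largest reachable set by improving one component at a time, and refilling a module optimally once it has been emptied, comes from \cite{Bon16,BHLOO20}. Antineighbourhoods of edges appear in the classical count of maximal independent sets in $2K_2$-free graphs \cite{Far89}.

The paper has the following structure. The rest of this section fixes notation. Section~\ref{sec:hard} contains the hardness result, Section~\ref{sec:P5} the algorithm, and Section~\ref{sec:con} some open problems.

\medskip
Graphs are finite and simple. We write $P_t$ for the path on $t$ vertices, and call a graph \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$. Let $G=(V,E)$ be a graph and $K\subseteq V$. The subgraphs induced by $K$ and by $V\setminus K$ are denoted by $G[K]$ and $G-K$. The set $K$ is \emph{connected} if $G[K]$ is connected. Edges and connected components are identified with their vertex sets, and $S+v$ stands for $S\cup\{v\}$. Further,
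\begin{itemize}
\item[--] the \emph{neighbourhood} $N(K)$ is the set of vertices outside $K$ that have a neighbour in $K$;
\item[--] the \emph{antineighbourhood} of $K$ is $A(K)=V\setminus (K\cup N(K))$;
\item[--] a vertex outside $K$ \emph{dominates} $K$ if it is adjacent to all of $K$, and \emph{distinguishes} $K$ if it is adjacent to some but not all of $K$;
\item[--] for $Z\subseteq V$, a component $C$ of $G-Z$ is \emph{full} if $N(C)=Z$.
\end{itemize}

\section{A PSPACE-hardness result}
\label{sec:hard}

Let $\Gamma$ be a cubic graph whose edges have weights 1 and 2. An orientation of $\Gamma$ is \emph{legal} if the edges entering each vertex have total weight at least 2. We reduce from the following problem, known as nondeterministic constraint logic.

\begin{theorem}[Hearn and Demaine \cite{HD05}]\label{thm:ncl}
Given $\Gamma$ and two legal orientations of it, it is PSPACE-complete to decide whether the first can be transformed into the second by reversing one edge at a time so that all intermediate orientations are legal.
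\end{theorem}

Our construction is modelled on sat-graphs \cite{Zve06,LMMZ17}, which consist of a clique and an induced matching. We replace the edges of the matching by 4-cycles, in which two tokens cannot change sides without outside help.

\begin{theorem}\label{thm:hard}
TJ is PSPACE-complete in the class of $P_7$-free graphs, even if the two given independent sets are maximum.
\end{theorem}
\begin{proof}
Membership in PSPACE follows from Savitch's theorem. For hardness, number the edges of $\Gamma$ from $1$ to $p$ and encode the two directions of each edge by $0$ and $1$. A \emph{rule} is a pair $r=(i,\varphi)$, where $i$ is an edge and $\varphi$ assigns directions to the other edges sharing an endpoint with $i$, in such a way that both endpoints of $i$ receive weight at least 2 whichever way $i$ is directed. There are at most $16p$ rules. Reversing the edge $i$ in a legal orientation $\sigma$ gives a legal orientation if and only if $\sigma$ agrees with $\varphi$ for some rule $(i,\varphi)$.

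The graph $G$ has four vertices $Q_i=\{a_i^0,b_i^0,a_i^1,b_i^1\}$ for each edge $i$, and three vertices $T_r=\{x_r^0,x_r^1,y_r\}$ for each rule $r$. Its edges are as follows.
\begin{enumerate}
\item Each of $a_i^0,b_i^0$ is adjacent to each of $a_i^1,b_i^1$.
\item For $r=(i,\varphi)$, the vertices $x_r^0$ and $x_r^1$ are adjacent, $y_r$ dominates $Q_i$, and $x_r^c$ dominates $Q_i\setminus\{b_i^c\}$ for $c=0,1$ (see Figure~\ref{fig:gadget}).
\item For $r=(i,\varphi)$ and each $j$ in the domain of $\varphi$, the vertex $y_r$ is adjacent to $a_j^{1-\varphi(j)}$ and $b_j^{1-\varphi(j)}$.
\item For $r\ne r'$, every vertex of $T_r$ is adjacent to every vertex of $T_{r'}$.
\end{enumerate}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[every node/.style={circle,draw,minimum size=9mm,inner sep=0pt}]
\node (1) at (0,0) {$a_i^0$};
\node (2) at (1.6,0) {$b_i^0$};
\node (3) at (3.2,0) {$x_r^0$};
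\node (4) at (4.8,0) {$y_r$};
\node (5) at (6.4,0) {$x_r^1$};
\node (6) at (8,0) {$b_i^1$};
\node (7) at (9.6,0) {$a_i^1$};
\draw (1)--(2)--(3)--(4)--(5)--(6)--(7);
\end{tikzpicture}
\caption{The complement of $G[Q_i\cup T_r]$ for a rule $r=(i,\varphi)$}
\label{fig:gadget}
\end{figure}

We first check that $G$ is $P_7$-free. Let $T$ be the union of the sets $T_r$. The components of $G-T$ are the 4-cycles $Q_j$. If $z\in T$ has a neighbour in $Q_j$, then its non-neighbours in $Q_j$ are pairwise non-adjacent. Hence an induced path that starts at $z$ and has no other vertex in $T$ contains at most two vertices besides $z$.

Let $P$ be an induced path in $G$. If $P$ avoids $T$, it has at most three vertices. If it meets $T$ in a non-empty clique, it has at most $2+2+2=6$ vertices. Otherwise, $P$ contains $y_r$ and $x_r^c$ for some $r$ and $c$. Every vertex of $N(\{x_r^0,x_r^1\})$ is adjacent to $y_r$. Therefore, the component of $P-y_r$ containing $x_r^c$ consists of a neighbour of $y_r$ followed by one or both of $x_r^0,x_r^1$. The other component, if there is one, avoids $T$, because $y_r$ is the only non-neighbour of $x_r^c$ in $T$. Thus $P$ has at most $3+1+2=6$ vertices.

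For an orientation $\sigma$, put $I_\sigma=\{a_i^{\sigma(i)},b_i^{\sigma(i)} : 1\le i\le p\}$. If $\sigma$ agrees with $\varphi$ for a rule $r=(i,\varphi)$, then no vertex of $T_r$ has a neighbour in $I_\sigma\setminus Q_i$. So the two tokens in $Q_i$ can change sides in five jumps, occupying consecutive pairs of the path in Figure~\ref{fig:gadget}. Thus every legal reversal can be simulated by jumps.

Conversely, let $W_i$ be the union of $Q_i$ and all sets $T_r$ with $r=(i,\varphi)$. The sets $W_i$ partition $V(G)$. The non-adjacent pairs in $W_i$ are those of the form $\{a_i^c,b_i^c\}$, $\{b_i^c,x_r^c\}$ and $\{x_r^c,y_r\}$, and we call $c$ the \emph{value} of such a pair. In particular, $W_i$ contains no independent triple. So the sets $I_\sigma$ are maximum, and every independent set of size $2p$ has exactly two vertices in each $W_i$. The values of these pairs define an orientation of $\Gamma$.

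A jump moves a token within some $W_i$. If it changes the value, then the token of $W_i$ that stays in place is on a vertex $y_r$ with $r=(i,\varphi)$. In that case, for each $j\ne i$ the tokens of $W_j$ lie in $Q_j$, and their value is $\varphi(j)$ whenever $\varphi(j)$ is defined. Hence the change is a legal reversal. Consequently, for legal $\sigma$ and $\tau$, jumps lead from $I_\sigma$ to $I_\tau$ if and only if legal reversals lead from $\sigma$ to $\tau$, and Theorem~\ref{thm:ncl} completes the proof.
\end{proof}

\section{TJ in $P_5$-free graphs}
\label{sec:P5}

In Section~\ref{sec:walks} we reduce TJ to the problem of reaching a heavier independent set. In Section~\ref{sec:dec} we describe two decompositions for that problem. Section~\ref{sec:irr} treats the instances to which neither of them applies, and Section~\ref{sec:scheme} puts the parts together. The only external result we need is the following.

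\begin{theorem}[Lokshtanov, Vatshelle and Villanger \cite{LVV14}]\label{thm:lvv}
A maximum weight independent set in a vertex-weighted $P_5$-free graph can be found in polynomial time.
\end{theorem}

\subsection{Improving walks}
\label{sec:walks}

Fix a graph $G=(V,E)$ and an integer $k$, called the \emph{threshold}. A set of vertices is \emph{large} if it is independent and has at least $k$ elements. A \emph{walk} is a sequence $S_0,\ldots,S_m$ of large sets such that $S_{i}\cup S_{i+1}$ is independent for all $0\le i<m$. The terms $S_1,\ldots,S_{m-1}$ are \emph{inner}, and $S_m$ is said to be \emph{reachable} from $S_0$. Reachability is an equivalence relation on large sets.

The next proposition is a form of the equivalence between token jumping and token addition and removal, proved in \cite{KMM12}.

\begin{proposition}\label{prop:tar}
Let $I$ and $J$ be independent sets of size $k+1\ge 1$. A sequence of jumps from $I$ to $J$ exists if and only if $J$ is reachable from $I$. Given a walk from $I$ to $J$, such a sequence can be found in polynomial time.
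\end{proposition}
\begin{proof}
If $S'$ arises from $S$ by a jump, then $S,S\cap S',S'$ is a walk. Conversely, take a walk from $I$ to $J$ and choose a $k$-element subset of each term. Pass from each chosen subset to the next by exchanging one vertex at a time inside their union. This gives a sequence of $k$-element sets in which any two consecutive sets have an independent union of size $k+1$. List these unions in order, preceded by $I$ and followed by $J$. Consecutive members of the list share at least $k$ vertices, so they are equal or differ by a jump.
\end{proof}

A positive integer weight function $w$ on $V$ is \emph{admissible} if distinct subsets of $V$ have distinct total weights and $|S|<|S'|$ implies $w(S)<w(S')$. For $U\subseteq V$, we then denote by $\opt(U)$ the unique heaviest independent subset of $U$. It has maximum size among the independent subsets of $U$, and it is the union of the sets $\opt(C)$ over the components $C$ of $G[U]$.

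\begin{definition}
An \emph{instance} $(G,w,k,I)$ consists of a $P_5$-free graph $G$, an admissible weight function $w$, a threshold $k$ and a large set $I$. A walk is \emph{improving} if it leads from $I$ to a set heavier than $I$. The problem \textsc{improve} is to find an improving walk or to report that there is none.
\end{definition}

\begin{lemma}\label{lem:reduce}
If \textsc{improve} is solvable in polynomial time, then so is TJ in $P_5$-free graphs, and a sequence of jumps can be found in polynomial time whenever one exists.
\end{lemma}
\begin{proof}
Let $G$ have $n$ vertices. For a fixed $U\subseteq V$, define the \emph{score} of a set $S$ to be $(n+1)|S|+|S\cap U|$. We first show how to find a set of maximum score reachable from a large set $I$. Number the vertices $v_1,\ldots,v_n$ so that those of $I$ come last, and put
$$
w(v_i)=2^n\big(n+1+|\{v_i\}\cap U|\big)+2^{i-1}.
$$
This function is admissible and its values have $O(n)$ bits. It orders sets by score and breaks ties by the sum of the terms $2^{i-1}$. Sets of equal score have equal size, and $I$ wins the tie against every other set of its size. So a set is heavier than $I$ exactly when its score is higher. We call \textsc{improve}, replace $I$ by the last term of the walk found, recompute $w$, and repeat. After $O(n^2)$ calls we obtain a reachable set of maximum score, together with a walk to it.

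Now let $I$ and $J$ be non-empty independent sets of the same size, and put $k=|I|-1$. Starting from $J$ with $U=\emptyset$, we find a largest set $J^*$ reachable from $J$. Starting from $I$ with $U=J^*$, we find a reachable set $I^*$ of maximum score. If $J$ is reachable from $I$, then $J^*$ is the unique set of maximum score reachable from $I$, and so $I^*=J^*$. If $I^*=J^*$, then the two walks combine into a walk from $I$ to $J$. It remains to apply Proposition~\ref{prop:tar}.
\end{proof}

\subsection{Graph decompositions}
\label{sec:dec}

From now on, $(G,w,k,I)$ is an instance and $G=(V,E)$.

\subsubsection{Decomposition into components}

For a component $C$ of $G$, the \emph{restriction} of the instance to $C$ is
$$
(G[C],\ w,\ k-|I\setminus C|,\ I\cap C).
$$

\begin{lemma}\label{lem:comp}
An instance has an improving walk if and only if its restriction to some component has one.
\end{lemma}
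\begin{proof}
An improving walk for the restriction to $C$ becomes an improving walk in $G$ when $I\setminus C$ is added to all its terms.

Conversely, let $S_0,\ldots,S_m$ be an improving walk in $G$. Let $j$ be the least index such that $S_j\cap C$ is heavier than $I\cap C$ for some component $C$, and fix such a component. For $i<j$, admissibility gives $|S_i\cap C'|\le |I\cap C'|$ for every component $C'$, and hence $|S_i\cap C|\ge k-|I\setminus C|$. Also, $|S_j\cap C|\ge |I\cap C|\ge k-|I\setminus C|$. So $S_0\cap C,\ldots,S_j\cap C$ is an improving walk for the restriction to $C$.
\end{proof}

\subsubsection{Decomposition by permissible separators}

Apart from Theorem~\ref{thm:lvv}, we use $P_5$-freeness only through the following standard fact, which also underlies the analysis of separators in \cite{LMMZ17}.

\begin{observation}\label{obs:mixed}
Let $C$ and $C'$ be disjoint connected sets with no edges between them. Then no vertex distinguishes both $C$ and $C'$. In particular, for any $Z\subseteq V$, each vertex of $Z$ dominates all but at most one of the full components of $G-Z$.
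\end{observation}
\begin{proof}
Suppose $x$ distinguishes both sets. Then there are edges $ab$ in $C$ and $a'b'$ in $C'$ such that $x$ is adjacent to $a,a'$ but not to $b,b'$, and $b,a,x,a',b'$ induce a $P_5$.
\end{proof}

Let $C$ be a component of $G-Z$, and let $S$ be a large set disjoint from $Z$. We write
$$
S^C=(S\setminus C)\cup \opt(C),
$$
and say that $S$ is \emph{settled} on $C$ if $S\cap C$ is either empty or equal to $\opt(C)$. As there are no edges between $C$ and $V\setminus(C\cup Z)$, the following is immediate.

\begin{observation}\label{obs:refill}
Let $C$ be a component of $G-Z$, and let $S,T$ be large sets disjoint from $Z$ whose union is independent. Then
\begin{enumerate}
\item[(i)] $S^C$ is large, and it is heavier than $S$ unless $S\cap C=\opt(C)$;
\item[(ii)] $S^C\cup T^C$ is independent;
\item[(iii)] if $T$ is settled on $C$, then $S^C\cup T$ is independent.
\end{enumerate}
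\end{observation}

\begin{definition}
A set $Z\subseteq V\setminus I$ is \emph{permissible} if $G-Z$ has at least two full components $C$ with $I\cap C\ne\opt(C)$.
\end{definition}

\begin{lemma}\label{lem:perm}
If $Z$ is permissible, then $(G,w,k,I)$ has an improving walk if and only if $(G-Z,w,k,I)$ has one.
\end{lemma}
\begin{proof}
A walk in $G-Z$ is also a walk in $G$. Suppose that an improving walk $S_0,\ldots,S_m$ in $G$ meets $Z$, and let $S_{j+1}$ be its first term containing a vertex $x\in Z$. By Observation~\ref{obs:mixed}, $x$ dominates a full component $C$ with $I\cap C\ne\opt(C)$. Since $S_j+x$ is independent, $S_j\cap C=\emptyset$. By Observation~\ref{obs:refill},
$$
S_0,\ \ldots,\ S_j,\ S_j^C,\ \ldots,\ S_0^C
$$
is a walk in $G-Z$, and its last term $I^C$ is heavier than $I$.
\end{proof}

We will look for permissible sets only in a family of polynomial size. A \emph{frame} is a quadruple $(e,B,Z,D)$, where $e$ is an edge of $G$, $B$ is a component of $G[A(e)]$, $Z=N(B)$, and $D$ is the component of $G-Z$ containing $e$. We call $Z$ the \emph{separator} and $B,D$ the \emph{sides} of the frame. A frame is determined by $e$ and $B$, so an $n$-vertex graph has $O(n^3)$ frames.

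\begin{observation}\label{obs:frame}
In a frame $(e,B,Z,D)$, the sides are distinct full components of $G-Z$. Every component of $G-Z$ other than $D$ is a component of $G[A(e)]$.
\end{observation}
\begin{proof}
Clearly, $B$ is a full component of $G-Z$ and is disjoint from $e$. The set $Z$ is disjoint from $e\cup A(e)$, so $Z\subseteq N(e)$ and $D$ is full. Any component $C\ne D$ of $G-Z$ is a connected subset of $A(e)$, and $N(C)\subseteq Z$ is disjoint from $A(e)$.
\end{proof}

\subsection{Irreducible instances}
\label{sec:irr}

An instance is \emph{irreducible} if $G$ is connected and no frame has a permissible separator. Throughout this subsection, the instance is irreducible. Let $\cF$ be the family consisting of $I$ and all large sets of the form $\opt(A(K))$, where $K$ is an edge of $G$ or a side of a frame. This family has $O(n^3)$ members.

\begin{proposition}\label{prop:settled}
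Let $Z$ be the separator of a frame, and let $P$ be a large set disjoint from $Z$. Suppose that $P\in\cF$, or that some vertex of $Z$ has no neighbour in $P$. Then $P$ is settled on all but at most one of the full components of $G-Z$.
\end{proposition}
\begin{proof}
If $x\in Z$ has no neighbour in $P$, then $P$ is disjoint from every component dominated by $x$, and Observation~\ref{obs:mixed} applies. If $P=I$, the conclusion holds because $Z$ is not permissible.

Let $P=\opt(A(K))$ with $K$ connected. No vertex of $K$ has a neighbour in $P$, so by the first case we may assume that $K\cap Z=\emptyset$. Then $K$ lies in one component of $G-Z$. For every other component $C$, the set $P^C$ is an independent subset of $A(K)$. It cannot be heavier than $P$, and so $P\cap C=\opt(C)$.
\end{proof}

Let $\cR$ consist of the members of $\cF$ that can be reached from $I$ by walks with all terms in $\cF$. The next lemma is the core of the algorithm.

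\begin{lemma}\label{lem:main}
If an irreducible instance has an improving walk, then some member of $\cR$ is contained in an independent set heavier than $I$.
\end{lemma}
\begin{proof}
Suppose that an improving walk exists but the conclusion fails. Call a large set a \emph{goal} if it is heavier than $I$ or belongs to $\cF\setminus\cR$. A \emph{route} is a walk from a member of $\cR$ to a goal. The improving walk is a route.

Every route has an inner term. Indeed, otherwise $P\cup T$ is independent for some $P\in\cR$ and some goal $T$. By the definition of $\cR$ we have $T\notin\cF\setminus\cR$. So $T$, and with it $P\cup T$, is heavier than $I$, contrary to our assumption.

Choose a route $S_0,\ldots,S_m$ whose lightest inner term is as heavy as possible and, subject to this, with $m$ minimum. Its inner terms are pairwise distinct. Let $S=S_t$ be the lightest of them, so that all the others are heavier than $S$. Call a large set \emph{good} if it is heavier than $S$ or belongs to $\cF$.

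\vskip1ex
\textbf{Claim 1.} \textit{There is no route all of whose inner terms are good. In particular, $S\notin\cF$.}

\vskip1ex
\textit{Proof.} Otherwise take a shortest such route. None of its inner terms is in $\cF$, since the route could start at a member of $\cR$ and could stop at a member of $\cF\setminus\cR$. So all its inner terms are heavier than $S$, which contradicts the choice of $S_0,\ldots,S_m$.

\vskip1ex
Put $X=S_{t-1}\setminus S$ and $Y=S_{t+1}\setminus S$. No vertex of $X\cup Y$ has a neighbour in $S$. If $X$ or $Y$ were empty, then $S_{t-1}\cup S_{t+1}$ would be independent and we could delete $S$ from the route. If some $u\in X$ and $v\in Y$ were equal or non-adjacent, we could replace $S$ by the two terms $S+u,\,S+v$. Both possibilities contradict Claim~1. So $X$ and $Y$ are non-empty independent sets, and every vertex of $X$ is adjacent to every vertex of $Y$. Fix $u\in X$ and $v\in Y$, and let $e=\{u,v\}$. Then $S\subseteq A(e)$.

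\vskip1ex
\textbf{Claim 2.} \textit{For every component $C$ of $G[A(e)]$, the sets $S_{t-1}$, $S$ and $S_{t+1}$ are disjoint from $N(C)$.}

\vskip1ex
\textit{Proof.} For $S$ this follows from $S\subseteq A(e)$. Next, $S$ meets $C$. Otherwise, for any $z\in C$, we could replace $S$ by the three terms $S+u,\,S+z,\,S+v$, contrary to Claim~1. Hence no vertex of $X\cup Y$ dominates $C$. Each vertex of $(X\cup Y)\setminus e$ distinguishes $e$, and so by Observation~\ref{obs:mixed} it does not distinguish $C$. Thus it has no neighbour in $C$. The same is true of $u$ and $v$, and the claim follows.

\vskip1ex
Since $S\subseteq A(e)$ is large, so is $\opt(A(e))$, and hence $\opt(A(e))\in\cF$. By Claim~1, $S\ne \opt(A(e))$. So $G[A(e)]$ has a component $B$ with $S\cap B\ne\opt(B)$. Choose such a component with $N(B)$ minimal under inclusion, and let $(e,B,Z,D)$ be the corresponding frame. We also have $S\cap D\ne\opt(D)$, because $u\in D$ can be added to $S$. Therefore,
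\begin{equation}\label{eq:heavier}
\text{both $S^B$ and $S^D$ are heavier than $S$.}
\end{equation}

Let $S_\ell,\ldots,S_r$ be the maximal segment of the route that contains $S_t$ and consists of sets disjoint from $Z$. By Claim~2, $\ell<t<r$. We say that a component $C$ of $G-Z$ is
\begin{itemize}
\item[--] \emph{left-open} if $S_\ell$ is settled on $C$;
\item[--] \emph{right-open} if $S_r$ is settled on $C$, or if $r=m$ and $S_m$ is heavier than $I$.
\end{itemize}

\textbf{Claim 3.} \textit{At most one full component of $G-Z$ fails to be left-open, and at most one fails to be right-open.}

\vskip1ex
\textit{Proof.} If $\ell=0$, then $S_\ell\in\cF$. If $\ell>0$, then $S_{\ell-1}$ contains a vertex of $Z$, and this vertex has no neighbour in $S_\ell$. In both cases Proposition~\ref{prop:settled} applies to $S_\ell$. It applies to $S_r$ in the same way if $r<m$ or $S_m\in\cF$. In the remaining case, $r=m$ and $S_m$ is heavier than $I$, so every component is right-open.

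\vskip1ex
\textbf{Claim 4.} \textit{If a component $C$ of $G-Z$ is both left-open and right-open, then $S\cap C=\opt(C)$.}

\vskip1ex
\textit{Proof.} Replace $S_i$ by $S_i^C$ for all $\ell<i<r$. If $r=m$ and $S_m$ is heavier than $I$, replace also $S_m$ by $S_m^C$. By Observation~\ref{obs:refill}, the result is a route in which no term has become lighter. If $S\cap C\neq\opt(C)$, then all its inner terms are heavier than $S$, contrary to Claim~1.

\vskip1ex
By Claim~4, neither $B$ nor $D$ is both left-open and right-open. By Claim~3, one of them, which we denote by $L$, is left-open only, and the other, denoted by $R$, is right-open only. Since $L$ is not right-open, the second alternative in the definition of right-open does not hold. Thus
\begin{equation}\label{eq:settled}
\text{$S_\ell$ is settled on $L$, and $S_r$ is settled on $R$.}
\end{equation}

Every component $C\notin\{B,D\}$ of $G-Z$ satisfies $S\cap C=\opt(C)$. Indeed, if $C$ is full, then it is both left-open and right-open by Claim~3, and Claim~4 applies. If $C$ is not full, then $N(C)$ is a proper subset of $N(B)$. As $C$ is a component of $G[A(e)]$ by Observation~\ref{obs:frame}, the equality follows from the choice of $B$. Consequently, the set $M=\opt(V\setminus Z)$ satisfies
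\begin{equation}\label{eq:M}
M=(S^L)^R=(S^R)^L.
\end{equation}

\textbf{Claim 5.} \textit{Each of $S^L$ and $S^R$ is joined to $M$ by a walk all of whose terms are good.}

\vskip1ex
\textit{Proof.} By (\ref{eq:heavier}) and (\ref{eq:M}), the sets $S^L$, $S^R$ and $M$ are good. Consider $S^L$. By (\ref{eq:settled}), there are two cases.

\textit{Case 1}: $S_r\cap R=\emptyset$. Since $R$ is full, $A(R)=V\setminus(R\cup Z)$. This set contains the large set $S_r$, so $\opt(A(R))$ is large. It belongs to $\cF$, because $R$ is a side of a frame. By (\ref{eq:M}), we have $\opt(A(R))=M\setminus R=S^L\setminus R$. Hence $S^L,\ \opt(A(R)),\ M$ is the required walk.

\textit{Case 2}: $S_r\cap R=\opt(R)$. Consider the sequence
$$
S_t^L,\ \ldots,\ S_{r-1}^L,\ (S_{r-1}^L)^R,\ \ldots,\ (S_t^L)^R=M,
$$
in which the index rises from $t$ to $r-1$ and then falls back to $t$. Both halves are walks by Observation~\ref{obs:refill}. The two middle terms avoid $Z$ and agree outside $R$. Inside $R$, their union is contained in the independent set $S_{r-1}\cup S_r$. So the whole sequence is a walk. Its terms with index $t$ are $S^L$ and $M$. Each term with index $i\ne t$ is at least as heavy as the inner term $S_i$, and hence is heavier than $S$.

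The argument for $S^R$ is the same, with $L$ and $R$ exchanged and with $\ell,\ell+1$ in place of $r,r-1$.

\vskip1ex
Finally, by (\ref{eq:settled}) and Observation~\ref{obs:refill}, the sequences
$$
S_0,\ldots,S_\ell,\ S_{\ell+1}^L,\ldots,S_t^L
\qquad\text{and}\qquad
S_t^R,\ldots,S_{r-1}^R,\ S_r,\ldots,S_m
$$
are walks. All their terms, except possibly $S_0$ and $S_m$, are heavier than $S$. Joining them through $M$ by the two walks of Claim~5, we obtain a route all of whose inner terms are good. This contradicts Claim~1 and proves the lemma.
\end{proof}

\begin{lemma}\label{lem:irr}
For irreducible instances, \textsc{improve} can be solved in polynomial time.
\end{lemma}
\begin{proof}
Compute $\cF$ using Theorem~\ref{thm:lvv}. Find $\cR$ by breadth-first search from $I$, treating two members of $\cF$ as adjacent if their union is independent. For each $P\in\cR$, compute the heaviest independent set containing $P$, which is $P\cup\opt(A(P))$. If one of these sets is heavier than $I$, append it to the walk from $I$ to $P$ found by the search. This gives an improving walk. Otherwise there is no improving walk, by Lemma~\ref{lem:main}.
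\end{proof}

\subsection{Decomposition scheme}
\label{sec:scheme}

With an arbitrary instance $(G,w,k,I)$ we associate a decomposition tree. Its nodes are instances, and its root is the given one.
\begin{enumerate}
\item If the graph of an instance is disconnected, then its children are its restrictions to the components.
\item If the graph is connected and some frame has a permissible separator, then we choose one such separator $Z$. The only child is obtained by deleting $Z$.
\item Otherwise the instance is irreducible, and it is a leaf.
\end{enumerate}

\begin{lemma}\label{lem:improve}
The problem \textsc{improve} can be solved in polynomial time.
\end{lemma}
\begin{proof}
Let $G$ have $n\ge 1$ vertices. The graphs at the leaves have non-empty and pairwise disjoint vertex sets. So there are at most $n$ leaves and at most $n-1$ nodes of the first type. The separators deleted at nodes of the second type are pairwise disjoint, and they are non-empty because the graphs at these nodes are connected. Hence the tree has at most $3n$ nodes. At each node we examine $O(n^3)$ frames, and Theorem~\ref{thm:lvv} allows us to test each separator for permissibility. Thus the tree can be built in polynomial time.

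By Lemmas~\ref{lem:comp} and~\ref{lem:perm}, the root has an improving walk if and only if some leaf has one, and the leaves are handled by Lemma~\ref{lem:irr}. A walk found at a leaf is carried to the root without changing its length. At a node of the first type we add to every term the tokens lying in the other components, and at a node of the second type we leave the walk unchanged.
\end{proof}

Lemmas~\ref{lem:reduce} and~\ref{lem:improve} together give our main result.

\begin{theorem}\label{thm:main}
TJ is solvable in polynomial time in the class of $P_5$-free graphs. Moreover, if the answer is positive, then a sequence of jumps of polynomial length exists and can be found in polynomial time.
\end{theorem}

\section{Concluding remarks and open problems}
\label{sec:con}

We have shown that \textsc{token jumping} in $P_t$-free graphs is polynomial-time solvable for $t\le 5$ and PSPACE-complete for $t\ge 7$. The proof of Lemma~\ref{lem:reduce} also solves an optimization version of the problem in $P_5$-free graphs. It finds a largest independent set that can be obtained from a given one by adding and removing single vertices without dropping below a prescribed size.

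For $P_6$-free graphs, the analogue of Theorem~\ref{thm:lvv} is known \cite{GKPP22}, but Observation~\ref{obs:mixed} fails. A token may then enter a separator while every full component still holds tokens, so the proof of Lemma~\ref{lem:perm} does not carry over.

\begin{problem}
What is the complexity of \textsc{token jumping} in $P_6$-free graphs?
\end{problem}

Theorem~\ref{thm:main} and the results of \cite{BBM24,BKW14} determine the complexity of TJ in $H$-free graphs for every connected graph $H$ on at most five vertices except the \emph{fork}, that is, the claw with one edge subdivided. For fork-free graphs, \textsc{token sliding} is solvable in polynomial time \cite{BBM24}, but we are not aware of a corresponding result for jumps.

\begin{problem}
Is \textsc{token jumping} solvable in polynomial time for fork-free graphs?
\end{problem}

\end{document}
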